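\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\newcounter{numero}[subsection]
\renewcommand{\thenumero}{(\thesubsection.\arabic{numero})}
\newenvironment{stmt}[1]{\par\medskip\refstepcounter{numero}\noindent
{\sc \thenumero\ #1.}\ \it}{\par\medskip}
\newenvironment{plain}[1]{\par\medskip\refstepcounter{numero}\noindent
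{\sc \thenumero\ #1.}\ }{\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill Q.E.D.\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\ }

\title{Differential operators on cones, $p$-curvature\\ and finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a normal affine domain over a field of characteristic zero and
$D$ its ring of differential operators. We prove three results.
(1) If $\gr D$ is finitely generated, then its canonical embedding $\theta$
into the graded dual of $\Sym\Omega_A$ is the normalization of $\gr D$.
(2) If in addition $A$ is positively graded, then $D$ contains an operator
of negative degree. So $\gr D$ is not finitely generated for the cone over
any projective manifold whose tangent bundle is not big, for instance any
non-uniruled manifold or any smooth hypersurface of degree at least three.
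(3) In every dimension $\geq 3$ there are rational Gorenstein isolated
singularities for which $D$ itself is not finitely generated and is neither
left nor right noetherian.
\medskip

\noindent Keywords: differential operator, symbol, $p$-curvature, affine
cone, rational singularity\\
{\sc MSC: 13N10, 16S32, 14B05}
\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic zero. For $A=k[x_1,\dots,x_n]$ the ring
$\diff_{A/k}$ is the Weyl algebra, and its graded ring for the order
filtration is $k[x_1,\dots,x_n,\xi_1,\dots,\xi_n]$. For any smooth affine
variety, $\gr\diff_{A/k}$ is the ring of functions on the cotangent bundle.
The finite generation of this commutative algebra is the basis of
$D$-module theory. It makes $\diff_{A/k}$ finitely generated and noetherian,
and it gives every finitely generated module a characteristic variety.

Singular varieties can behave very differently. Bernstein, Gelfand and
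Gelfand \cite{BGG} found that the cubic cone $A=\CC[x,y,z]/(x^3+y^3+z^3)$
has the following properties:
\begin{enumerate}
\item[(a)] No differential operator of $A$ has negative degree.
\item[(b)] The algebra $\gr\diff_{A/\CC}$ is not finitely generated.
\item[(c)] The algebra $\diff_{A/\CC}$ is not finitely generated, and it is
neither left nor right noetherian.
\end{enumerate}
Their proof rests on the cohomology of vector bundles on an elliptic curve.

A tool that is available for every algebra was introduced by Narv\'aez
Macarro \cite{Nar}. It is a canonical embedding of graded algebras
$$\theta:\gr\diff_{A/k}\hookrightarrow(\Sym\Omega_{A/k})^*_{gr}.$$
When $A$ is a normal affine domain, the target is the ring of functions on
the cotangent bundle of the smooth locus. Three questions arise:
\begin{enumerate}
\item[(Q-1)] How far is $\theta$ from being bijective when $\gr\diff_{A/k}$
is finitely generated?
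\item[(Q-2)] Does (a) force (b) for every normal cone, in every dimension?
\item[(Q-3)] Can (c) happen for rational Gorenstein singularities?
\end{enumerate}

We answer them as follows, $A$ being a normal affine domain over $k$:
\begin{enumerate}
\item[(A-1)] If $\gr\diff_{A/k}$ is finitely generated, then $\theta$ is its
normalization, and $\theta$ is an isomorphism outside codimension two
(theorem \ref{th:theta} and corollary \ref{cor:codim}).
\item[(A-2)] If $A=\bigoplus_{j\geq0}A_j$ is graded, $A\neq A_0$, and $A$ has
no differential operator of negative degree, then $\gr\diff_{A/k}$ is not
finitely generated (theorem \ref{th:main}). No hypothesis on the singular
locus is needed. For the cone over a projective manifold $E$, finite
generation thus forces $T_E$ to be big (corollary \ref{cor:big}).
\item[(A-3)] The cone over a general intersection of two quadrics in
$\PP^{N-1}_\CC$, $N\geq5$, has all the properties (a), (b), (c) (theorem
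\ref{th:quadrics}). It is a rational Gorenstein singularity, and it is
terminal for $N\geq6$.
\end{enumerate}

Vigu\'e \cite{Vig} extended the example of \cite{BGG} to cones over curves
of positive genus. In the positive direction, $\gr\diff_{A/k}$ is finitely
generated for toric varieties \cite{Mus} and for many rings of invariants
\cite{LS,Sch}, and Fu and Liu \cite{FL} showed that $\theta$ is bijective
for quotients by $2$-large actions. Levasseur and Stafford \cite[0.13]{LS}
asked how differential operators behave on rational singularities. They
gave a badly behaved example, a quotient of the cubic cone, which is not
Gorenstein. Hsiao \cite{Hs} related operators of negative degree to the
bigness of the tangent bundle. Mallory \cite{Mal} used this to find rational
Gorenstein cones with property (a), and more such cones follow from
\cite{HLS}. The results of \cite{Hs,Mal} concern simplicity, not finiteness.
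We know of no earlier general criterion for (b) in dimension greater than
two, and of no earlier rational Gorenstein singularity with property (b) or
(c). A related non-finite generation result, for symmetric tensors on
certain ruled surfaces, is in \cite{DH}.
\medskip

The proof of (A-1) goes through characteristic $p$, where the $p$-curvature
lifts the $p$-th power of every symbol to an operator. Using the
$p$-curvature to prove statements in characteristic zero is an old idea
\cite{Katz}. Here the point is that finite generation forces the global
crystalline operators modulo $p$ to come from characteristic zero. For (A-2)
we use (A-1) to find a complete curve on which the Liouville form defines a
connection on an ample line bundle, against the residue theorem. This is the
classical obstruction \cite{At} that excludes compact curves from the
canonical extensions of Greb and Wong \cite{GW}. For (A-3) we use the
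Lagrangian fibration of \cite{BEHLV} and a heat operator of the kind
introduced by Hitchin \cite{Hit}.

We do not prove that (a) implies (c) in general; see question
\ref{q:noeth}.
\medskip

Section 1 collects what we need about symbols, gradings and the
$p$-curvature. Section 2 proves (A-1), (A-2) and (A-3), in this order.
Section 3 gives applications of (A-2) and lists some open problems.

\section{Notations and preliminaries}

Throughout, $k$ is a field of characteristic zero and $A$ is a normal domain
of finite type over $k$. We put $X=\Spec A$ and $K=\Frac A$. We write $J$ for
the radical ideal of the singular locus, so that $J=A$ if $X$ is smooth, and
$J$ has height $\geq2$ otherwise.

\subsection{Differential operators and symbols}

Let $D=\diff_{A/k}$, let $D^{(m)}$ be the module of operators of order
$\leq m$, and let $\sigma_m:D^{(m)}\to D^{(m)}/D^{(m-1)}$ be the symbol map.
We put
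$$R=\gr D,\qquad
S=(\Sym\Omega_{A/k})^*_{gr}=\bigoplus_{m\geq0}\Hom_A(\Sym^m\Omega_{A/k},A),$$
where $S$ carries the shuffle product. We call $m$ the {\em order}. The
formation of $D^{(m)}$, $R$ and $S$ commutes with localization and with
extension of the base field. We use two results of
\cite[\S2.1 and \S2.3]{Nar}:
\begin{enumerate}
\item[(i)] The formula
$\theta(\sigma_m(P))(da_1\cdots da_m)=[\cdots[P,a_m],\dots,a_1]$ defines an
injective homomorphism of graded $A$-algebras $\theta:R\to S$.
\item[(ii)] If $\Der_k(A)$ is projective, in particular if $A$ is smooth,
then the maps $\Sym\Der_k(A)\to R\to S$ are isomorphisms.
\end{enumerate}
Accordingly we regard $R\subset S\subset\Sym_K\Der_k(K)$ as inclusions of
domains. For each non-zero $g\in J$ we have $R_g=S_g=\Sym\Der_k(A_g)$.

\begin{stmt}{Lemma}\label{lem:basic}
{\rm(a)} The ring $S$ is the intersection of the $S_g$, $0\neq g\in J$. Thus
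$S=\OO(T^*X_{\rm reg})$ is a normal domain with the same fraction field as
$R$.

\noindent{\rm(b)} If $S$ is noetherian, no height one prime of $S$ contains
$J$.

\noindent{\rm(c)} If $x,y$ is a regular sequence in $A$, then left
multiplication by $y$ is injective on $D/xD$.
\end{stmt}

\begin{proof}
(a) By normality $A=\bigcap_g A_g$. Hence
$\Hom_A(M,A)=\bigcap_g\Hom_{A_g}(M_g,A_g)$ for every finitely generated
module $M$. Each $S_g$ is a regular domain equal to $R_g$.

(b) A height one prime $\fp$ is associated to $S/aS$ for any non-zero
$a\in\fp$. So there is $u\in\Frac S$ with $u\notin S$ and $\fp u\subset S$.
If $J\subset\fp$, then $u\in S_g$ for all non-zero $g\in J$, contrary to (a).

(c) If $yP\in xD$, then $yP(A)\subset xA$ and so $P(A)\subset xA$. The map
$x^{-1}P:A\to A$ is again a differential operator.
\end{proof}

\subsection{Gradings}

We say that $A$ is {\em graded} if it is given with a $k$-algebra grading
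$A=\bigoplus_{j\geq0}A_j$ such that $A\neq A_0$. Then $J$ is homogeneous, and
$D$, $R$, $S$ acquire $\ZZ$-gradings which $\theta$ respects. To avoid
confusion with the order, we call this degree the {\em weight}. An operator
has weight $j$ if it maps each $A_i$ into $A_{i+j}$. The Euler derivation
$\varepsilon$ is multiplication by $i$ on $A_i$. Its symbol $e\in S$ is
non-zero, of order $1$ and weight $0$.

Fix homogeneous generators $x_1,\dots,x_n$ of the $k$-algebra $A$, of weights
$w_1,\dots,w_n$.

\begin{stmt}{Lemma}\label{lem:dual}
For each non-zero homogeneous $g\in J$ there are $\xi_i\in\Der_k(A_g)$, of
weight $-w_i$, such that $\sum_i\xi_i\otimes dx_i$ corresponds to the
identity under the isomorphism
$$\Der_k(A_g)\otimes_{A_g}\Omega_{A_g/k}\simeq
\Hom_{A_g}(\Omega_{A_g/k},\Omega_{A_g/k}).$$
In $S_g$ we have $e=\sum_i w_ix_i\xi_i$.
\end{stmt}

\begin{proof}
The module $\Omega_{A_g/k}$ is projective and generated by the $dx_i$. The
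surjection $\bigoplus_iA_g(-w_i)\to\Omega_{A_g/k}$ therefore has a section,
and the weight zero component of a section is again a section. Let the
$\xi_i$ be its coordinates. Then $\delta=\sum_i\delta(x_i)\xi_i$ for every
derivation $\delta$, and we apply this to $\delta=\varepsilon$.
\end{proof}

The tensor $\sum_i\xi_i\otimes dx_i$ is the Liouville form. By the lemma it
is independent of all choices and compatible with further localization.

\subsection{Crystalline operators and $p$-curvature}\label{ss:crys}

Let $\Lambda$ be a commutative ring and $B$ a smooth $\Lambda$-algebra. The
ring $\UU(B/\Lambda)$ of {\em crystalline differential operators} is the
enveloping algebra of the Lie--Rinehart algebra $(B,\Der_\Lambda(B))$. It is
filtered by order, and $\gr\UU(B/\Lambda)=\Sym\Der_\Lambda(B)$ by the
Poincar\'e--Birkhoff--Witt theorem \cite{Rin}. Its formation commutes with
localization and with base change in $\Lambda$. If $\Lambda$ is a field of
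characteristic zero, it equals $\diff_{B/\Lambda}$.

Suppose that $\Lambda$ is a finite field of characteristic $p$. For a
derivation $\delta$, let $\delta^{[p]}$ be the derivation obtained by
iterating $\delta$ $p$ times. By \cite[\S1.3]{BMR} there is a ring
homomorphism, the {\em $p$-curvature},
$$\psi:\Sym\Der_\Lambda(B)\to\UU(B/\Lambda),\qquad
\psi(b)=b^p,\quad\psi(\delta)=\delta^p-\delta^{[p]},$$
which has central image and is compatible with localization. The formulas on
generators show that, for $\sigma$ homogeneous of order $m$,
\begin{equation}\label{eq:psi}
\psi(\sigma)\ \text{has order}\leq pm
\quad\text{and}\quad\sigma_{pm}(\psi(\sigma))=\sigma^p.
\end{equation}

We also use {\em generic freeness} \cite[Theorem 14.4]{Eis}: if $\Lambda$ is
a noetherian domain, a finitely generated module over a commutative
$\Lambda$-algebra of finite type becomes free over $\Lambda$ after inverting
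one non-zero element of $\Lambda$.

\section{Main results}

\subsection{The embedding $\theta$ when $\gr\diff_{A/k}$ is finitely
generated}

\begin{stmt}{Theorem}\label{th:theta}
Assume that $R=\gr\diff_{A/k}$ is a finitely generated $k$-algebra. Then $S$
is the integral closure of $R$ in its fraction field. In particular $S$ is a
finite $R$-module and a finitely generated $k$-algebra.
\end{stmt}

\begin{proof}
We may assume that $X$ is singular. By lemma \ref{lem:basic}(a) it is enough
to show that $S$ is integral over $R$. Finiteness then follows from the
finiteness of normalization.

Write $A=A'\otimes_{k'}k$, where $k'$ is finitely generated over $\QQ$. Then
$A'$ is a normal domain, $R=R'\otimes_{k'}k$ and $S=S'\otimes_{k'}k$, and $R'$
is finitely generated because $R$ is. So we may assume that
$k=\Frac\Lambda$ for a domain $\Lambda$ of finite type over $\ZZ$. To {\em
shrink} $\Lambda$ will mean to invert a non-zero element of it. We shrink
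finitely many times.

Choose a regular sequence $x,y\in J$. Suppose that some $\sigma\in S$,
homogeneous of order $m$, is not integral over $R$.

\step{Step 1: a model of $D$.}
Choose operators $P_1,\dots,P_r$, of orders $m_1,\dots,m_r$, whose symbols
generate the $k$-algebra $R$. Include $x$ and $y$ among them. Let $D_\Lambda$
be the $\Lambda$-algebra that they generate. Let $F_lD_\Lambda$ be the
$\Lambda$-span of the products $P_{i_1}\cdots P_{i_s}$ with
$m_{i_1}+\dots+m_{i_s}\leq l$, and put $A_\Lambda=F_0D_\Lambda$. Induction on
$l$ gives $k\cdot F_lD_\Lambda=D^{(l)}$. After shrinking we therefore have
$$[P_i,P_j]\in F_{m_i+m_j-1}D_\Lambda\quad\text{for all }i,j.$$
Then $R_\Lambda=\gr^FD_\Lambda$ is a commutative $\Lambda$-algebra of finite
type, and $R_\Lambda\otimes_\Lambda k=R$. Give
$$N=D_\Lambda/(xD_\Lambda+yD_\Lambda)$$
the quotient filtration, so that $\gr N$ is a cyclic $R_\Lambda$-module. By
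generic freeness we may assume that
$$R_\Lambda,\quad R_\Lambda/xR_\Lambda,\quad R_\Lambda/yR_\Lambda,\quad\gr N$$
are free over $\Lambda$. In particular $R_\Lambda\subset R$, so $F$ is the
order filtration and $\gr(D_\Lambda/xD_\Lambda)=R_\Lambda/xR_\Lambda$.

The $\Lambda$-modules $D_\Lambda/xD_\Lambda$ and $N$ are flat, because their
graded pieces are. So $D_\Lambda/xD_\Lambda$ embeds in $D/xD$. Lemma
\ref{lem:basic}(c) now gives an exact sequence of flat $\Lambda$-modules
\begin{equation}\label{eq:koszul}
0\to D_\Lambda/xD_\Lambda\xrightarrow{\ y\ }D_\Lambda/xD_\Lambda\to N\to0.
\end{equation}

\step{Step 2: the smooth charts.}
Let $g$ be one of $x$, $y$, $xy$. After shrinking, $A_\Lambda[1/g]$ is smooth
over $\Lambda$. Put $\UU_g=\UU(A_\Lambda[1/g]/\Lambda)$. The algebra
$\gr\UU_g$ is flat and of finite type over $\Lambda$, and
$\gr\UU_g\otimes_\Lambda k=S_g=R_g$. So $\UU_g$ is a subring of
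$\diff_{A_g/k}$, with the induced filtration. After shrinking again, all the
$P_i$ lie in $\UU_g$, and
$$\sigma\in\gr\UU_g=R_\Lambda[1/g].$$
By induction on the order, $\UU_g$ is then the localization $D_\Lambda[1/g]$
of the filtered left $A_\Lambda$-module $D_\Lambda$.

\step{Step 3: a witness of non-integrality.}
Put $\tau=\sigma^{-1}$ and $C=R_\Lambda[\tau]\subset\Frac R$. Since $\sigma$
is not integral over $R$, the element $\tau$ is not a unit of
$R[\tau]=C\otimes_\Lambda k$. After a last shrinking, $C$, $C/xC$ and
$C/\tau C$ are free over $\Lambda$, and $C/\tau C\neq0$. Choose $a\geq0$ with
$v=x^a\sigma\in R_\Lambda$. Then
\begin{equation}\label{eq:tau}
\tau v=x^a\quad\text{in }C.
\end{equation}

\step{Step 4: reduction modulo $p$.}
Choose a maximal ideal of $\Lambda$. Its residue field is finite, of some
characteristic $p$. A bar will denote tensor product over $\Lambda$ with this
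field, and we abbreviate $\overline{D_\Lambda}$ and $\overline{R_\Lambda}$ to
$\overline D$ and $\overline R$.

By flatness $\gr\overline D=\overline R$, and $x$, $y$ are non-zero-divisors
on $\overline R$, hence on the left module $\overline D$. By
(\ref{eq:koszul}), $y$ is injective on $\overline D/x\overline D$, and so on
every $\overline D/x^i\overline D$. It follows that
\begin{equation}\label{eq:hartogs}
\overline D=\overline D[1/x]\cap\overline D[1/y]
\quad\text{inside }\overline D[1/xy].
\end{equation}
Indeed, $x^{-i}P=y^{-j}P'$ gives $y^jP=x^iP'$, whence
$P\in x^i\overline D$.

By step 2, $\overline D[1/g]=\overline{\UU_g}$ is the ring of crystalline
operators of the smooth algebra $\overline{A_\Lambda}[1/g]$. The
$p$-curvatures $\psi(\overline\sigma)$ on the charts $g=x$ and $g=y$ agree on
the chart $g=xy$. By (\ref{eq:hartogs}) they come from one element
$Q\in\overline D$. Since $\overline R\to\overline R[1/x]$ is injective, the
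filtration of $\overline D$ is induced by that of $\overline D[1/x]$. So
(\ref{eq:psi}) shows that $Q$ has order $\leq pm$, and that
$u=\sigma_{pm}(Q)\in\overline R$ satisfies
$$x^{ap}u=v^p\quad\text{in }\overline R.$$

Map this equality to $\overline C$ and multiply by $\tau^p$. By
(\ref{eq:tau}) we get $x^{ap}(\tau^pu-1)=0$. As $C/xC$ is flat, $x$ is a
non-zero-divisor on $\overline C$. Hence $\tau$ is a unit of $\overline C$.
But $\overline C/\tau\overline C\neq0$, since $C/\tau C$ is free and non-zero.
This contradiction proves the theorem.
\end{proof}

\begin{stmt}{Corollary}\label{cor:codim}
If $R$ is finitely generated, then $\Spec S\to\Spec R$ is an isomorphism
outside a closed set of codimension $\geq2$, and $\dim R=2\dim A$. Moreover,
$\theta$ is bijective if and only if $R$ satisfies Serre's condition $(S_2)$.
\end{stmt}

\begin{proof}
The map is finite and birational, and it is an isomorphism over the
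complement of $V(JR)$, which is $T^*X_{\rm reg}$. By lemma
\ref{lem:basic}(b), $V(JS)$ has codimension $\geq2$, and hence so has $V(JR)$.
Thus $R$ is regular in codimension one, and Serre's normality criterion
applies.
\end{proof}

\subsection{Operators of negative weight}

The next result concerns only the target of $\theta$.

\begin{stmt}{Proposition}\label{prop:residue}
Assume that $A$ is graded and that $S$ is a finitely generated $k$-algebra.
Then $S$ contains a non-zero element of negative weight.
\end{stmt}

\begin{proof}
Suppose that all weights in $S$ are $\geq0$. Let $S_{(0)}$ be the subring of
weight zero.

\step{Step 1: $J$ is generated by elements of positive weight.}
Otherwise there is a non-zero $g\in J\cap A_0$. Since $e\neq0$, lemma
\ref{lem:dual} gives an index $i$ with $w_i>0$ and $\xi_i\neq0$. For large
$l$, the derivation $g^l\xi_i$ lies in $\Der_k(A)\subset S$ and has weight
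$-w_i<0$, which is excluded.

We fix homogeneous generators $g_1,\dots,g_t$ of $J$, of weights
$d_1,\dots,d_t>0$.

\step{Step 2: a complete curve.}
Let $\kappa_0=\Frac S_{(0)}$ and let $\kappa$ be an algebraic closure of
$\kappa_0$. The localization $S\otimes_{S_{(0)}}\kappa_0$ is a positively
graded domain of finite type over $\kappa_0$. Call its dimension $q$. In it
$J$ generates a proper ideal, by step 1, of height $\geq2$, by lemma
\ref{lem:basic}(b). Therefore $q\geq2$, and $S'=S\otimes_{S_{(0)}}\kappa$
satisfies
$$\dim S'=q,\qquad\dim S'/JS'\leq q-2.$$
Choose homogeneous $h_1,\dots,h_{q-2}\in S'$ of positive weight such that
$S'/(J,h_1,\dots,h_{q-2})$ is finite-dimensional over $\kappa$. By Krull's
theorem, $S'/(h_1,\dots,h_{q-2})$ has dimension $\geq2$. So it has a graded
quotient $G$ which is a domain of dimension exactly $2$.

We have $G_0=\kappa$. The natural map $\varphi:S\to G$ preserves weights and
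is injective on $S_{(0)}$. Thus
$$c:=\varphi(e)\in\kappa\setminus\{0\}.$$
Moreover $G/\varphi(J)G$ is finite-dimensional, so $G$ is a finite module
over the subring $\kappa[\varphi(g_1),\dots,\varphi(g_t)]$.

\step{Step 3: orders of vanishing.}
Inverting all non-zero homogeneous elements of $G$ gives a ring
$F[s,s^{-1}]$. Here $F$, the part of weight zero, is a function field in one
variable over $\kappa$, and $s$ has positive weight. Write $h\mapsto[h]$ for
the homomorphism $G\to F$ obtained by setting $s=1$. It is injective on each
$G_j$. Put $\rho=[\,\cdot\,]\circ\varphi:S\to F$.

For each place $P$ of $F/\kappa$ define
$$\mu_P=\min_{1\leq i\leq t}\frac{\ord_P\rho(g_i)}{d_i}.$$
The $\rho(g_i)$ are not all zero, so $\mu_P$ is a rational number. It is zero
for almost all $P$. We claim that
\begin{equation}\label{eq:ord}
\ord_P[h]\geq j\mu_P\quad\text{for all }h\in G_j.
\end{equation}
This is clear when $h$ is a polynomial in the $\varphi(g_i)$. A general
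$h\in G_j$ satisfies an equation $h^l+b_1h^{l-1}+\dots+b_l=0$ in which $b_i$
is such a polynomial, of weight $ij$. The claim follows.

\step{Step 4: the residues of the Liouville form.}
Let $g\in J$ be homogeneous with $\rho(g)\neq0$. Then $\rho$ extends to
$S_g$. With the notations of lemma \ref{lem:dual}, put
$$\eta=\sum_i\rho(\xi_i)\,d\rho(x_i)\in\Omega_{F/\kappa}.$$
This form does not depend on $g$ or on the $\xi_i$. Indeed it is the image of
the Liouville form, and two choices $g,g'$ may be compared on $A_{gg'}$.

Fix a place $P$. Take for $g$ one of the $g_i$ at which the minimum $\mu_P$
is attained. Then (\ref{eq:ord}) gives $\ord_P\rho(u)\geq j\mu_P$ for every
$u\in S_g$ of weight $j\in\ZZ$. In particular
$$\ord_P\rho(x_i)\geq w_i\mu_P,\qquad\ord_P\rho(\xi_i)\geq-w_i\mu_P,$$
so that $f_i=\rho(x_i\xi_i)$ is regular at $P$. If $\rho(x_i)\neq0$, then
$$\Res_P\big(\rho(\xi_i)\,d\rho(x_i)\big)
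=\Res_P\Big(f_i\,\frac{d\rho(x_i)}{\rho(x_i)}\Big)
=f_i(P)\,\ord_P\rho(x_i).$$
When $f_i(P)\neq0$, both inequalities above are equalities. So this residue
equals $w_i\mu_Pf_i(P)$ in every case, including the case $\rho(x_i)=0$.
Summing over $i$ and using $e=\sum_iw_ix_i\xi_i$, we obtain
$$\Res_P\eta=\mu_P\,c.$$

\step{Step 5: conclusion.}
The residue theorem gives $c\sum_P\mu_P=0$. Since $c\neq0$ and the
characteristic is zero, $\sum_P\mu_P=0$ in $\QQ$. For non-zero $h\in G_j$ we
also have $\sum_P\ord_P[h]=0$. Hence (\ref{eq:ord}) is an equality at every
place. The quotient of two non-zero elements of $G_j$ then has no zeros and
no poles, so it lies in $\kappa$. This says that $F=\kappa$, which is absurd.
\end{proof}

\begin{stmt}{Theorem}\label{th:main}
Let $A=\bigoplus_{j\geq0}A_j$ be a normal graded domain of finite type over a
field $k$ of characteristic zero, with $A\neq A_0$. If $\gr\diff_{A/k}$ is a
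finitely generated $k$-algebra, then $A$ has a non-zero differential operator
of negative weight.
\end{stmt}

\begin{proof}
By theorem \ref{th:theta}, $S$ is finitely generated and integral over $R$.
Proposition \ref{prop:residue} gives a non-zero $\sigma\in S$ of weight
$j<0$. It satisfies an equation $\sigma^l+b_1\sigma^{l-1}+\dots+b_l=0$ with
$b_i\in R$ of weight $ij$. As $S$ is a domain, some $b_i$ is non-zero. So $R$,
and therefore $D$, has a non-zero element of negative weight.
\end{proof}

\subsection{Rational Gorenstein singularities}

In this subsection $k=\CC$. Let $N\geq5$, let $a_1,\dots,a_N$ be distinct
complex numbers, and put
$$q_0=\sum_{i=1}^Nx_i^2,\qquad q_1=\sum_{i=1}^Na_ix_i^2,\qquad
A=\CC[x_1,\dots,x_N]/(q_0,q_1).$$
Then $X$ is the cone over a smooth variety $E\subset\PP^{N-1}$ of dimension
$n=N-3$. It is a normal complete intersection, and its smooth locus $U$ is
the complement of the vertex. Since $\omega_E=\OO_E(4-N)$, blowing up the
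vertex gives a resolution with discrepancy $N-5$. So $X$ is canonical, hence
rational, and it is terminal for $N\geq6$.

We use the following theorem of Beauville, Etesse, H\"oring, Liu and Voisin
\cite{BEHLV}. The ring $\OO(T^*E)$ is a polynomial ring in $n$ variables, and
the corresponding map $\Phi:T^*E\to\CC^n$ is a Lagrangian fibration. For
general $E$, a general fibre of $\Phi$ has the form $M\setminus Z$, where $M$
is an abelian variety and $Z$ has codimension $\geq2$ in $M$.

\begin{stmt}{Theorem}\label{th:quadrics}
For general $a_1,\dots,a_N$, the algebra $\diff_{A/\CC}$ has no non-zero
element of negative weight, is not finitely generated, and is neither left
nor right noetherian.
\end{stmt}

\begin{proof}
Write $D_j$ for the part of $D$ of weight $j$. By lemma \ref{lem:zero} below,
$D_j=0$ for $j<0$ and $D_0=\CC[\varepsilon]$. For $P\in D_1$ we have
$P\varepsilon=(\varepsilon-1)P$. So the left submodules, right submodules and
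sub-bimodules of $D_1$ over $D_0$ are the same.

Suppose that $D$ is a finitely generated algebra, or that the ideal
$\bigoplus_{j>0}D_j$ is finitely generated on one side. Taking homogeneous
generators, we see that $D_1$ is a finitely generated
$\CC[\varepsilon]$-module.

On the other hand, lemma \ref{lem:heat} below gives operators $P_r\in D_1$,
$r\geq0$, of order $2r$, whose symbols $s_r$ are not divisible by $e$ in $S$.
Consider a non-trivial relation $\sum_rf_r(\varepsilon)P_r=0$. Its terms of
highest order give a relation $\sum_rc_re^{d_r}s_r=0$, with non-zero constants
$c_r$ and with $d_r+2r$ independent of $r$. The $d_r$ that occur are
distinct. Dividing by the lowest power of $e$, we find that some $s_r$ is
divisible by $e$, which is false. So $D_1$ has infinite rank over
$\CC[\varepsilon]$, and the theorem follows.
\end{proof}

\begin{stmt}{Lemma}\label{lem:zero}
For general $a_1,\dots,a_N$, the weight zero part of $S$ is $\CC[e]$, and $S$
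has no non-zero element of negative weight.
\end{stmt}

\begin{proof}
The map $U\to E$ is a principal $\CC^*$-bundle, associated with $\OO_E(1)$.
The function $e$ is the moment map for the action of $\CC^*$ on $T^*U$. Its
zero scheme is the smooth hypersurface $U\times_ET^*E$, whose quotient by
$\CC^*$ is the symplectic manifold $T^*E$.

Let $\widetilde f\in S=\OO(T^*U)$ have weight $0$ and be homogeneous of order
$m>0$. Its restriction to $\{e=0\}$ descends to a function $f$ on $T^*E$,
homogeneous of degree $m$ on the fibres. The Hamiltonian vector field of
$\widetilde f$ is $\CC^*$-invariant and tangent to $\{e=0\}$, and it projects
to the Hamiltonian vector field $\zeta$ of $f$. Thus $\zeta$ lifts to a
section of the Atiyah algebra of the pull-back of $\OO_E(1)$ to $T^*E$.

Since $f$ is a polynomial in the components of $\Phi$, the field $\zeta$ is
tangent to the fibres of $\Phi$. Restrict to a general fibre $M\setminus Z$.
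As $Z$ has codimension $\geq2$, the pull-back of $\OO_E(1)$ extends to a line
bundle $\LL$ on $M$. The sections $x_i$ of $\LL$, the field $\zeta$ and its
lift all extend as well.

The obstruction to lifting a vector field on $M$ to the Atiyah algebra of
$\LL$ lies in $H^1(M,\OO_M)$. Up to a non-zero constant, it is given by the
differential of the homomorphism $\phi_\LL:M\to{\rm Pic}^0(M)$,
$z\mapsto t_z^*\LL\otimes\LL^{-1}$. Hence $\zeta$ is tangent to the cosets of
the abelian subvariety $M'=(\ker\phi_\LL)^0$. On these cosets $\LL$ is
numerically trivial, so the quotient of two non-zero sections of $\LL$ is
constant on a general coset. Therefore $\zeta(x_i/x_j)=0$ on a general fibre
of $\Phi$, and so on $T^*E$.

We have shown that $f$ Poisson-commutes with the function field of $E$. So
$f$ is constant on the fibres of $T^*E\to E$, and $f=0$ because $m>0$. It
follows that $\widetilde f/e\in\OO(T^*U)=S$. By induction on $m$ we get
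$\widetilde f\in\CC e^m$.

Finally, suppose that $\sigma\neq0$ has order $m$ and weight $-j<0$. Then
$x_1^j\sigma$ and $x_2^j\sigma$ are non-zero constant multiples of $e^m$. So
$x_1/x_2$ is constant on $E$, which is false.
\end{proof}

\begin{stmt}{Lemma}\label{lem:heat}
For all distinct $a_1,\dots,a_N$ and all $r\geq0$, there is an operator
$P_r\in D$ of weight $1$ and order $2r$ whose symbol is not divisible by $e$
in $S$.
\end{stmt}

\begin{proof}
We first treat the $a_i$ as variables. Let
$\Lambda=\CC[a_i,(a_i-a_j)^{-1}:i\neq j]$, let $\fa$ be the ideal $(q_0,q_1)$
of $\Lambda[x]$, and let $W$ be the Weyl algebra in $x_1,\dots,x_N$ over
$\Lambda$. In $W$ put
$$\varepsilon=\sum_ix_i\partial_i,\quad\nu=4\varepsilon+2N-8,\quad
V_j=x_1\partial_j-x_j\partial_1,\quad H=\sum_{j\geq2}\frac{V_j^2}{a_1-a_j}.$$
The symbol of $H$ is one of the quadratic tensors studied in \cite{BEHLV}. We
have
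$$V_j(q_0)=0,\qquad V_j(q_1)=2(a_j-a_1)x_1x_j,\qquad
V_j(x_1x_j)=x_1^2-x_j^2.$$
Hence $[H,q_0]=0$ and
\begin{align*}
[H,q_1]&=-2\sum_{j\geq2}\big(2x_1x_jV_j+x_1^2-x_j^2\big)\\
&=-x_1^2(4\varepsilon+2N)+q_0(4x_1\partial_1+2)
=-\nu\circ x_1^2+q_0(4x_1\partial_1+2).
\end{align*}
Write $\partial=\partial/\partial a_1$, so that $\partial(q_0)=0$ and
$\partial(q_1)=x_1^2$. Since $\nu$ preserves $\fa$, these formulas show that
the heat operator
$$\nabla=H+\nu\partial$$
preserves $\fa$.

Let $P\in W$ have weight $1$ and order $\leq m$, and suppose that it
preserves $\fa$. Then so does
$$P^\sharp=(\nu-4)\nabla P-\nu P\nabla.$$
Using $P\nu=(\nu-4)P$ we find
$$P^\sharp=\nu[H,P]-4HP+\nu(\nu-4)[\partial,P].$$
Here $[\partial,P]\in W$ is obtained by differentiating the coefficients of
$P$. So $P^\sharp$ belongs to $W$, has weight $1$ and has order $\leq m+2$.
With $h=\sigma_2(H)$ and $e=\sum_ix_i\xi_i$, its symbol satisfies
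$$\sigma_{m+2}(P^\sharp)\equiv-4h\,\sigma_m(P)\pmod e
\quad\text{in }\Lambda[x,\xi].$$

Start from $x_1\in W$, apply $\sharp$ $r$ times, and specialize the $a_i$.
The result preserves $(q_0,q_1)$, so it induces an operator $P_r$ of $A$, of
weight $1$ and order $\leq2r$. Let $x\in U$ and $\xi\in\CC^N$ satisfy
$\sum_ix_i\xi_i=0$. The value of $\sigma_{2r}(P_r)$ at the covector
$\xi|_{T_xU}$ is then $(-4h(x,\xi))^rx_1$.

Choose $x$ with $x_1\neq0$, and take $\xi_1=0$. Then
$$h(x,\xi)=x_1^2\sum_{j\geq2}\frac{\xi_j^2}{a_1-a_j}.$$
This is a non-degenerate quadratic form in $N-1\geq3$ variables, so it does
not vanish identically on the hyperplane $\sum_{j\geq2}x_j\xi_j=0$. Thus
$\sigma_{2r}(P_r)$ is non-zero at some point of $T^*U$ where $e$ vanishes.
\end{proof}

\section{Examples and questions}

In this section $k=\CC$.

\subsection{Cones over projective manifolds}

Let $E$ be a connected projective manifold of positive dimension, $L$ an
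ample line bundle on $E$, and $A=\bigoplus_{j\geq0}H^0(E,L^j)$. Recall that
$T_E$ is {\em big} if and only if $H^0(E,\Sym^iT_E\otimes L^j)\neq0$ for some
$i>0$ and some $j<0$ (see \cite{Hs,Mal}).

\begin{stmt}{Corollary}\label{cor:big}
If $T_E$ is not big, then neither $\gr\diff_{A/\CC}$ nor
$(\Sym\Omega_{A/\CC})^*_{gr}$ is finitely generated.
\end{stmt}

\begin{proof}
We argue as in \cite{Hs}. Let $0\to\OO_E\to\mathcal A\to T_E\to0$ be the
Atiyah sequence of $L$. The part of $S$ of order $m$ and weight $j$ is
$H^0(E,\Sym^m\mathcal A\otimes L^j)$. The bundle $\Sym^m\mathcal A$ has a
filtration with quotients $\Sym^iT_E$, $0\leq i\leq m$. So $S$ has no
non-zero element of negative weight, and neither has $D$. Now apply
proposition \ref{prop:residue} and theorem \ref{th:main}.
\end{proof}

\begin{plain}{Example}
A projective manifold with big tangent bundle is uniruled, by a theorem of
Miyaoka (see \cite[Proposition 1.6]{Mal}). So $\gr\diff_{A/\CC}$ is not
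finitely generated for any cone over an abelian variety, a Calabi--Yau
manifold or a manifold of general type. If $K_E$ is a rational multiple of
$L$, finite generation forces $E$ to be a Fano manifold.
\end{plain}

\begin{plain}{Example}
Let $f\in\CC[x_1,\dots,x_N]$, $N\geq3$, be a form of degree $\geq3$ defining
a smooth projective hypersurface $E$, and let $A=\CC[x]/(f)$. The bundle
$T_E$ is not big. This is clear for $N=3$, and for $N\geq4$ it is not even
pseudoeffective \cite{HLS}. Hence $\gr\diff_{A/\CC}$ is not finitely
generated. When $\deg f<N$ the singularity is rational and Gorenstein.

Here $\Omega_{A/\CC}=A^N/A\,df$, so $S$ is the kernel of the locally
nilpotent derivation $\sum_i(\partial f/\partial x_i)\,\partial/\partial\xi_i$
of $A[\xi_1,\dots,\xi_N]$. This ring of invariants of the additive group is
therefore never finitely generated.
\end{plain}

One conical point is enough to destroy finite generation.

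\begin{stmt}{Corollary}
Let $A$ be a normal graded domain with $A_0=\CC$ and with no non-zero
operator of negative weight. Let $B$ be a $\CC$-algebra of finite type.
Suppose that the completion of $B$ at some maximal ideal is isomorphic to the
completion $\widehat A$ of $A$ at the vertex. Then $\gr\diff_{B/\CC}$ is not
finitely generated.
\end{stmt}

\begin{proof}
Differential operators are continuous for adic topologies. Hence the
operators of order $\leq m$ of $\widehat A$ are the same as those from $B$ to
$\widehat A$, and they form the module
$\widehat A\otimes_B\diff^{(m)}_{B/\CC}$. The same holds with $A$ in place of
$B$. So $\widehat A\otimes_B\gr\diff_{B/\CC}\simeq\widehat A\otimes_AR$.

If $\gr\diff_{B/\CC}$ is generated in orders $\leq r$, then so is this ring.
For $m>r$, the quotient of $\gr^mD$ by the products of elements of lower
order is a finitely generated graded $A$-module with zero completion, so it
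is zero. Then $R$ is finitely generated, contrary to theorem \ref{th:main}.
\end{proof}

\begin{plain}{Remark}
For a standard grading, having no operator of negative weight means that $D$
preserves every power of the maximal ideal $\fm$ of the vertex. One might
hope to use this condition in place of a grading. However, the preprint
\cite{OAI} announces a singular normal affine surface with free tangent
sheaf. For such a surface $R=\Sym\Der_\CC(A)$ is finitely generated, by
\cite[\S2.3]{Nar}, and $D$ is generated by $A$ and its derivations. By
\cite{Sei}, $D$ then preserves the powers of the maximal ideal of each
singular point. None of our proofs uses \cite{OAI}.
\end{plain}

\subsection{Questions}

A ring of differential operators can be noetherian without its graded ring
being finitely generated. So theorem \ref{th:main} does not settle the
following problem, although theorem \ref{th:quadrics} supports a positive
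answer.

\begin{plain}{Question}\label{q:noeth}
Let $A$ be normal and graded, and assume that $\diff_{A/\CC}$ is left or
right noetherian. Must it contain an operator of negative weight? In
particular, does $\diff_{A/\CC}$ fail to be noetherian for the cone over a
smooth cubic surface?
\end{plain}

\begin{plain}{Question}
Is the converse of theorem \ref{th:theta} true? That is, if $A$ is normal and
$(\Sym\Omega_{A/\CC})^*_{gr}$ is finitely generated, is $\gr\diff_{A/\CC}$
finitely generated?
\end{plain}

\begin{plain}{Question}
Let $A$ be normal and graded with $A_0=\CC$, and assume that
$\gr\diff_{A/\CC}$ is finitely generated. Is $A$ a simple
$\diff_{A/\CC}$-module?
\end{plain}

\begin{thebibliography}{99}\small

\bibitem{At} M.~F. Atiyah. Complex analytic connections in fibre bundles.
{\em Trans. Amer. Math. Soc.} 85 (1957), 181--207.

\bibitem{BEHLV} A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu and C.~Voisin.
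Symmetric tensors on the intersection of two quadrics and Lagrangian
fibration. {\em Moduli} 1 (2024), e4.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand and S.~I. Gelfand. Differential
operators on a cubic cone. {\em Russian Math. Surveys} 27 (1972), 169--174.

\bibitem{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin. Localization of
modules for a semisimple Lie algebra in prime characteristic. {\em Ann. of
Math.} 167 (2008), 945--991.

\bibitem{DH} F.~A. Denisi and A.~H\"oring. Canonical extensions of ruled
surfaces over elliptic curves. arXiv:2610.03048.

\bibitem{Eis} D.~Eisenbud. {\em Commutative algebra with a view toward
algebraic geometry}. Graduate Texts in Math. 150, Springer, 1995.

\bibitem{FL} B.~Fu and J.~Liu. Hamiltonian reductions as affine closures of
cotangent bundles. arXiv:2601.03068.

\bibitem{GW} D.~Greb and M.~L. Wong. Canonical complex extensions of K\"ahler
manifolds. {\em J. London Math. Soc.} 101 (2020), 786--827.

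\bibitem{Hit} N.~J. Hitchin. Flat connections and geometric quantization.
{\em Comm. Math. Phys.} 131 (1990), 347--380.

\bibitem{HLS} A.~H\"oring, J.~Liu and F.~Shao. Examples of Fano manifolds
with non-pseudoeffective tangent bundle. {\em J. London Math. Soc.} 106
(2022), 27--59.

\bibitem{Hs} J.-C. Hsiao. A remark on bigness of the tangent bundle of a
smooth projective variety and $D$-simplicity of its section rings. {\em J.
Algebra Appl.} 14 (2015), 1550098.

\bibitem{Katz} N.~M. Katz. Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin. {\em Publ. Math. IH\'ES} 39 (1970),
175--232.

\bibitem{LS} T.~Levasseur and J.~T. Stafford. Rings of differential operators
on classical rings of invariants. {\em Mem. Amer. Math. Soc.} 81 (1989),
no.~412.

\bibitem{Mal} D.~Mallory. Bigness of the tangent bundle of del Pezzo surfaces
and $D$-simplicity. {\em Algebra Number Theory} 15 (2021), 2019--2036.
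arXiv:2002.11010.

\bibitem{Mus} I.~M. Musson. Rings of differential operators on invariant
rings of tori. {\em Trans. Amer. Math. Soc.} 303 (1987), 805--827.

\bibitem{Nar} L.~Narv\'aez Macarro. Hasse--Schmidt derivations, divided
powers and differential smoothness. {\em Ann. Inst. Fourier} 59 (2009),
2979--3014. arXiv:0903.0246.

\bibitem{OAI} OpenAI. A singular normal affine surface with free tangent
sheaf. Preprint, 23 September 2026, github.com/openai/math.

\bibitem{Rin} G.~S. Rinehart. Differential forms on general commutative
algebras. {\em Trans. Amer. Math. Soc.} 108 (1963), 195--222.

\bibitem{Sch} G.~W. Schwarz. Lifting differential operators from orbit
spaces. {\em Ann. Sci. \'Ecole Norm. Sup.} 28 (1995), 253--305.

\bibitem{Sei} A.~Seidenberg. Differential ideals in rings of finitely
generated type. {\em Amer. J. Math.} 89 (1967), 22--42.

\bibitem{Vig} J.-P. Vigu\'e. Op\'erateurs diff\'erentiels sur les c\^ones
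normaux de dimension 2. {\em C. R. Acad. Sci. Paris S\'er. A} 278 (1974),
1047--1050.

\end{thebibliography}

\end{document}
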